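\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\inside}{inside}
\DeclareMathOperator{\SMT}{SMT}
\DeclareMathOperator{\VSMT}{VSMT}

\title{Catalan functions and $k$-Schur positivity on the abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blasiak, Morse, Pun, and Summers that the $k$-Schur Catalan functions satisfy dual Pieri rules indexed by strong marked tableaux. This theorem identifies them with the graded $k$-Schur functions and yields positive branching and Schur expansions. Our proof attaches a product of linear forms to the abacus of a core and follows this product as a string of beads slides.
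\end{abstract}

\maketitle

\section{Introduction}

We reprove the main theorem of \cite{BMPS}, for generic $t$ and with all of its combinatorial formulas, by an elementary argument about polynomials.

The $k$-Schur functions originate in the work of Lapointe, Lascoux, and Morse \cite{LLM} on Macdonald positivity. Two later definitions concern us. Lam, Lapointe, Morse, and Shimozono \cite{LLMS} proposed a generating function for strong marked tableaux weighted by spin; at $t=1$ it represents a Schubert class in the homology of the affine Grassmannian \cite{LLMS,Lam}. Chen and Haiman \cite{Chen} proposed certain Catalan functions. These are given by raising operators and are Euler characteristics of vector bundles on the flag variety \cite{Chen,Pan}.

Blasiak, Morse, Pun, and Summers \cite{BMPS} showed that the two definitions agree, and deduced Schur positivity and the $k$-branching rule. Their main task is a dual Pieri rule, whose proof fills Sections 5--9 of their paper. It develops recurrences along bounce paths and two mirror lemmas, derives a straightening law, repeats these results in the presence of subset lowering operators, and then translates from root ideals to cores. We know of no other proof of this rule.

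Subsequent papers build on this machinery. The strong Pieri operators are used in \cite{BMPS2} to obtain further $k$-Schur expansions, and a $K$-theoretic version is developed in \cite{BMS}. Bai and Guo \cite{BG} extend the local straightening step at $t=1$ to allow a partially symmetric Laurent multiplier, taking the theorem of \cite{BMPS} as an input. Schur positivity of Catalan functions is proved in \cite{BMP} with Demazure crystals, which lead to a different tableau formula.

We work on the core side from the start. The proof has three ingredients.
\begin{itemize}
\item (Bead polynomials) A $k$-Schur Catalan function is the image, under a fixed linear map, of the product of $y_i-ty_j$ over the pairs of beads of a core at distance less than $k+1$. This product is defined for beads at arbitrary real positions.
\item (Exchange) A single identity describes how the product changes when a string of beads slides past a runner of the abacus. Either a power of $t$ appears or the image becomes zero.
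\item (Strong covers) The slides that end at a core are the strong covers, and the accumulated power of $t$ accounts for the spin.
\end{itemize}
The horizontal and vertical rules then follow together. We use only textbook facts about symmetric functions and beta-numbers, and the bijection between cores and bounded partitions that enters the statement of the theorem.

\section{Main results}

Fix positive integers $k$ and $\ell$, and put $n=k+1$ and $[\ell]=\{1,\dots,\ell\}$. Let $\Lambda=\ZZ[t][h_1,h_2,\dots]$ be the ring of symmetric functions in $\mathbf{x}=(x_1,x_2,\dots)$, with $h_0=1$ and $h_d=0$ for $d<0$. For $\gamma\in\ZZ^\ell$, put $s_\gamma=\det(h_{\gamma_i+j-i})_{i,j\in[\ell]}$. The Hall adjoint of multiplication by $f$ is written $f^\perp$. Let $\Par^k_\ell$ be the set of partitions with at most $\ell$ parts, each at most $k$, padded with zeros to length $\ell$.

\begin{definition}
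For $\mu\in\Par^k_\ell$, let $\Delta^k(\mu)$ consist of the pairs $(i,j)\in[\ell]^2$ with $j>i+k-\mu_i$. The \emph{$k$-Schur Catalan function} is
\[
\fs^{(k)}_\mu=\prod_{(i,j)\in\Delta^k(\mu)}(1-tR_{ij})^{-1}s_\mu ,
\]
where $R_{ij}$ adds $\epsilon_i-\epsilon_j$ to the subscript (see \S\ref{ss raising}).
\end{definition}

An \emph{$n$-core} is a partition none of whose hook lengths is $n$. For an $n$-core $\kappa$, let $\p(\kappa)_i$ count the hook lengths less than $n$ in row $i$. Then $\p$ is a bijection from $n$-cores to partitions with parts at most $k$ \cite{LM}. Rows are numbered from the top.

Two $n$-cores $\tau\subset\kappa$ form a \emph{strong cover} $\tau\Rightarrow\kappa$ if $|\p(\tau)|=|\p(\kappa)|-1$. A \emph{marked} strong cover $\tau\xRightarrow{m}\kappa$ specifies in addition the top row $m$ of one connected component of $\kappa/\tau$. If there are $c$ components, each with $H$ rows, and $N$ of them lie entirely below row $m$, then its \emph{spin} is $c(H-1)+N$. (The components always have equal heights; see Proposition~\ref{p covers}.)

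Consider a chain of marked strong covers
\[
T=\big(\kappa^{(0)}\xRightarrow{m_1}\kappa^{(1)}\xRightarrow{m_2}\cdots\xRightarrow{m_d}\kappa^{(d)}\big),
\qquad \p(\kappa^{(d)})=\mu .
\]
Put $\inside(T)=\p(\kappa^{(0)})$, and let $\spin(T)$ be the total spin of the $d$ covers. Given a sequence $\eta$ of nonnegative integers with sum $d$, cut the word $m_1\cdots m_d$ into consecutive blocks of lengths $\eta_1,\eta_2,\dots$. The set $\SMT^k_\eta(\mu)$ of \emph{strong marked tableaux} consists of the chains whose blocks weakly decrease. The set $\VSMT^k_\eta(\mu)$ of \emph{vertical} ones consists of the chains whose blocks strictly increase.

The result to be proved is \cite[Theorem 2.3]{BMPS}.

\begin{theorem}\label{t main}
For all $k,\ell\ge1$, $\mu\in\Par^k_\ell$, and $d\ge0$, the following hold.
\begin{align}
&\text{\emph{(horizontal dual Pieri rule)}} && h_d^\perp\fs^{(k)}_\mu=\sum_{T\in\SMT^k_{(d)}(\mu)}t^{\spin(T)}\fs^{(k)}_{\inside(T)};\label{e horizontal}\\
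&\text{\emph{(vertical dual Pieri rule)}} && e_d^\perp\fs^{(k)}_\mu=\sum_{T\in\VSMT^k_{(d)}(\mu)}t^{\spin(T)}\fs^{(k)}_{\inside(T)};\label{e vertical}\\
&\text{\emph{(shift invariance)}} && \fs^{(k)}_\mu=e_\ell^\perp\fs^{(k+1)}_{\mu+1^\ell};\label{e shift}\\
&\text{\emph{(Schur function stability)}} && \fs^{(k)}_\mu=s_\mu\ \text{ whenever }|\mu|\le k.\label{e stable}
\end{align}
\end{theorem}

Its principal consequences are \cite[Theorems 2.4, 2.6, 2.7]{BMPS}; we recall the short deductions given there. The graded $k$-Schur function of \cite{LLMS} is
\[
s^{(k)}_\mu(\mathbf{x};t)=\sum_{|\eta|=|\mu|}\ \sum_{T\in\SMT^k_\eta(\mu)}t^{\spin(T)}\mathbf{x}^\eta .
\]

\begin{corollary}
For $\mu\in\Par^k_\ell$ we have $s^{(k)}_\mu=\fs^{(k)}_\mu$. Moreover, with $a=\max(|\mu|-k,0)$,
\[
s^{(k)}_\mu=\sum_{T\in\VSMT^{k+1}_{(\ell)}(\mu+1^\ell)}t^{\spin(T)}s^{(k+1)}_{\inside(T)}
=\sum_{T\in\VSMT^{k+a}_{(\ell^a)}(\mu+a^\ell)}t^{\spin(T)}s_{\inside(T)} .
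\]
\end{corollary}

\begin{proof}
For $|\eta|=|\mu|$, the coefficient of $\mathbf{x}^\eta$ in $\fs^{(k)}_\mu$ is $h_{\eta_1}^\perp h_{\eta_2}^\perp\cdots\fs^{(k)}_\mu$. Repeated use of \eqref{e horizontal}, with $\fs^{(k)}_{0^\ell}=1$ from \eqref{e stable}, shows that this is the coefficient of $\mathbf{x}^\eta$ in $s^{(k)}_\mu$. The first expansion is \eqref{e shift} followed by \eqref{e vertical}. For the second, apply \eqref{e shift} and then \eqref{e vertical}, each $a$ times. The resulting partitions have size $|\mu|\le k+a$, so \eqref{e stable} applies.
\end{proof}

The basis theorem and the comparison of $\Delta^k(\mu)$ with Chen's root ideal \cite[Theorems 2.8, 10.4]{BMPS} are separate statements, which we neither use nor reprove.

\subsection{Outline}
Section~\ref{s catalan} proves \eqref{e shift} and \eqref{e stable} and sets up a congruence on polynomials. Section~\ref{s exchange} proves the exchange identity, Section~\ref{s straighten} applies it to sliding beads, and Section~\ref{s covers} identifies slides with strong covers. Section~\ref{s pieri} deduces \eqref{e horizontal} and \eqref{e vertical}.

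Although no result of \cite{BMPS} is assumed, we owe it several ideas.
\begin{itemize}
\item The plan of telescoping, straightening, and inducting on $d$ with restricted marks is theirs \cite[Corollary 5.7, Theorems 7.12 and 9.3]{BMPS}.
\item Our map $\Phi$ is a normalization of the Hall--Littlewood map in \cite[\S4.4]{BMPS}. The first relation in Lemma~\ref{l kernel} is a form of Jing's commutation relation \cite{Jing} and of \cite[Lemma 6.1]{BMPS}.
\item Lemma~\ref{l exchange} is a polynomial counterpart of \cite[Lemmas 6.4 and 7.4]{BMPS}.
\item The description of strong covers in Proposition~\ref{p covers} is due to Lam, Lapointe, Morse, and Shimozono \cite[Lemma 9.4, Proposition 9.5]{LLMS}; see also \cite[\S8]{BMPS}. We include a direct proof.
\end{itemize}
What we add is the bead polynomial and the sliding argument. They remove the need for root ideals of nonpartitions, lowering operators, and the translation to cores, and they give the horizontal rule without the basis theorem.

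\subsection{A combinatorial example}

\begin{example}\label{ex small}
Take $k=2$ and $\mu=111$, whose core is $\kappa=211$. The skew shape $\kappa/11$ consists of two separate boxes, so the cover $11\Rightarrow\kappa$ has mark $3$ with spin $0$ or mark $1$ with spin $1$. The skew shape $\kappa/2$ is a vertical domino, so the cover $2\Rightarrow\kappa$ has mark $2$ and spin $1$. Theorem~\ref{t main} gives
\[
e_1^\perp\fs^{(2)}_{111}=(1+t)\,\fs^{(2)}_{11}+t\,\fs^{(2)}_{2}=(1+t)s_{11}+ts_2 ,
\]
in agreement with $\fs^{(2)}_{111}=s_{111}+ts_{21}$.
\end{example}

\section{Catalan functions}\label{s catalan}

\subsection{Raising operators}\label{ss raising}
Let $y_1,\dots,y_\ell$ be new variables, and \emph{set $y_j=0$ for $j>\ell$}. Define a linear map on Laurent polynomials by $\pi(y^{-\gamma})=s_\gamma$, and apply it coefficientwise to power series in $t$. Multiplication by $y_j/y_i$ plays the role of $R_{ij}$, so
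\begin{equation}\label{e def formal}
\fs^{(k)}_\mu=\pi\Big(y^{-\mu}\prod_{(i,j)\in\Delta^k(\mu)}(1-ty_j/y_i)^{-1}\Big).
\end{equation}
Such expressions are polynomial in $t$. Indeed, $s_\gamma=0$ unless $\gamma_i\ge i-\ell$ for all $i$, while each $R_{ij}$ with $i<j$ preserves $|\gamma|$ and lowers $\sum_i i\gamma_i$.

\begin{lemma}\label{l perp}
For $f\in\Lambda$ and $\gamma\in\ZZ^\ell$, we have $f^\perp\pi(y^{-\gamma})=\pi\big(f(y_1,\dots,y_\ell)\,y^{-\gamma}\big)$.
\end{lemma}

\begin{proof}
The operator $\sum_d u^dh_d^\perp$ adjoins $u$ to the variables $\mathbf{x}$ \cite[I.5]{Mac}. It is therefore multiplicative and sends $h_a$ to $\sum_{j\ge0}u^jh_{a-j}$. Expanding the determinant $s_\gamma$ linearly in each row gives $h_d^\perp s_\gamma=\sum_\alpha s_{\gamma-\alpha}$, summed over $\alpha\in\ZZ^\ell_{\ge0}$ with $|\alpha|=d$. This is the assertion for $f=h_d$, and the $h_d$ generate $\Lambda$.
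\end{proof}

\subsection{Proof of Properties \eqref{e shift} and \eqref{e stable}}
By Lemma~\ref{l perp}, $e_\ell^\perp$ multiplies the argument of $\pi$ by $y_1\cdots y_\ell$. Since $\Delta^{k+1}(\mu+1^\ell)=\Delta^k(\mu)$, this proves \eqref{e shift}.

Suppose $|\mu|\le k$, and let $\mu$ have $p$ nonzero parts. For $i\le p$ we have $\mu_i+p-i\le k$, so every $(i,j)\in\Delta^k(\mu)$ has $j>p$. Let $\gamma$ be obtained from $\mu$ by a nonempty product of these $R_{ij}$, and let $j$ be the largest second index used. Then $\gamma_j<0$ and all later entries of $\gamma$ are $0$. Rows $j,\dots,\ell$ of the determinant $s_\gamma$ thus vanish in columns $1,\dots,j$, so $s_\gamma=0$. This proves \eqref{e stable}.

\subsection{A congruence on polynomials}
Let $P=\ZZ[t][y_1,\dots,y_\ell]$, and let $\sigma_i$ interchange $y_i$ and $y_{i+1}$, for $1\le i<\ell$. Define a $\ZZ[t]$-linear map $\Phi\colon P\to\Lambda$ by
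\[
\Phi(f)=\pi\Big(f\cdot(y_1\cdots y_\ell)^{-k}\prod_{1\le i<j\le\ell}(1-ty_j/y_i)^{-1}\Big).
\]

\begin{lemma}\label{l kernel}
The map $\Phi$ annihilates
\begin{enumerate}
\item $(y_i-ty_{i+1})\,g$, whenever $1\le i<\ell$ and $g\in P$ satisfies $\sigma_ig=g$;
\item $y_\ell^{\,n}\,g$, for every $g\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the factor $y_i-ty_{i+1}$ cancels the denominator indexed by $(i,i+1)$, leaving $y_i$ times a $\sigma_i$-invariant series. Interchanging $\gamma_i$ and $\gamma_{i+1}$ interchanges two rows of the determinant $\pi(y_iy^{-\gamma})=s_{\gamma-\epsilon_i}$. Hence the value of $\Phi$ equals its own negative. In (2), every monomial $y^{-\gamma}$ that occurs has $\gamma_\ell<0$, so the last row of the determinant $s_\gamma$ is zero.
\end{proof}

\begin{definition}
Let $m\in[\ell]$. Write $f\equiv_m f'$ if $f-f'$ is a sum of polynomials of the two kinds in Lemma~\ref{l kernel}, where the first kind is allowed only for $i\ne m-1$. Call $G\in P$ \emph{$m$-symmetric} if it is symmetric in $y_1,\dots,y_{m-1}$ and also in $y_m,\dots,y_\ell$.
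\end{definition}

Multiplication by an $m$-symmetric polynomial preserves each allowed kind. Therefore
\begin{equation}\label{e transfer}
f\equiv_m f'\ \text{ and $G$ is $m$-symmetric}\quad\Longrightarrow\quad\Phi(Gf)=\Phi(Gf').
\end{equation}

\section{The exchange lemma}\label{s exchange}

\begin{lemma}\label{l exchange}
Let $a\ge1$, and let $(u_j,v_j)=(y_{i_j},y_{i_j+1})$ for $0\le j<a$ be disjoint pairs of consecutive variables, with $i_j<\ell$ and $i_j\ne m-1$. Let $u_{-1},v_a\in P$ involve none of these $2a$ variables, and let $g\in P$ be symmetric in each pair. Put
\[
Q=g\prod_{j=0}^{a-1}(u_j-tv_j),\qquad L_j=v_j-tu_{j-1}\quad(0\le j\le a).
\]
Then
\begin{equation}\label{e exchange}
Q\,L_1\cdots L_a\equiv_m t^a\,Q\,L_0\cdots L_{a-1}
\qquad\text{and}\qquad
Q\,L_1\cdots L_{a-1}\equiv_m0 .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j<a$, the polynomial
\[
L_{j+1}-tL_j=v_{j+1}-t(u_j+v_j)+t^2u_{j-1}
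\]
is symmetric in $u_j,v_j$, and no $L_i$ with $i\ne j,j+1$ involves these variables. Since $Q$ is $u_j-tv_j$ times a polynomial symmetric in $u_j,v_j$, we obtain
\[
Q\prod_{i\ne j}L_i\ \equiv_m\ t\,Q\prod_{i\ne j+1}L_i .
\]
Chaining these for $j=0,\dots,a-1$ gives the first congruence. Its right side does not depend on $v_a$, so subtracting the case $v_a=0$ from the case $v_a=1$ gives the second.
\end{proof}

\section{$k$-Schur straightening on the abacus}\label{s straighten}

\subsection{Bead polynomials}
The \emph{bead set} of a partition $\kappa$ is $B(\kappa)=\{\kappa_i-i: i\ge1\}$. We say that the bead $\kappa_i-i$ lies in \emph{row} $i$, and we call the remaining integers \emph{gaps}. We use two standard facts \cite[\S2.7]{JK}.
\begin{itemize}
\item[(B1)] The hook lengths in the row of a bead $s$ are the numbers $s-r$, where $r<s$ is a gap.
\item[(B2)] Moving a bead $s$ to a gap $r<s$ removes a connected ribbon from $\kappa$. Its boxes have contents (column minus row) $r+1,\dots,s$, and its rows are those of the beads in the interval $(r,s]$.
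\end{itemize}
By (B1), $\kappa$ is an $n$-core if and only if $B(\kappa)-n\subset B(\kappa)$. In that case $\p(\kappa)_i$ is the number of gaps in $(s-n,s)$, where $s$ is the bead in row $i$. Adding $n$ to a gap gives a gap, so this interval contains a gap whenever there is any gap less than $s$. Hence $\p(\kappa)\in\Par^k_\ell$ exactly when $\kappa$ has at most $\ell$ rows. \emph{From now on, ``core'' means an $n$-core with at most $\ell$ rows.}

\begin{definition}
A \emph{configuration} is a set $X=\{\xi_1>\xi_2>\cdots\}$ of real numbers with $\xi_i=-i$ for $i>\ell$. The point $\xi_i$ lies in \emph{row} $i$ and has \emph{variable} $y_i$. Two points are \emph{near} if their distance is less than $n$. The \emph{bead polynomial} of $X$ is
\[
F(X)=\prod_{\substack{i\le\ell,\ j>i\\ \xi_i-\xi_j<n}}(y_i-ty_j)\ \in P .
\]
For a core $\kappa$, we abbreviate $F(B(\kappa))$ to $F(\kappa)$.
\end{definition}

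\begin{lemma}\label{l bead}
If $\kappa$ is a core and $\mu=\p(\kappa)$, then $\Phi(F(\kappa))=\fs^{(k)}_\mu$, and $F(\kappa)$ has degree $k\ell-|\mu|$ in the variables $y_i$.
\end{lemma}

\begin{proof}
Let $s$ be the bead in row $i$. Of the $k$ integers in $(s-n,s)$, exactly $k-\mu_i$ are beads. Thus
\[
F(\kappa)=\prod_{i=1}^\ell\ \prod_{j=i+1}^{i+k-\mu_i}(y_i-ty_j)
=\prod_{i=1}^\ell y_i^{\,k-\mu_i}\prod_{\substack{i<j\le\ell\\(i,j)\notin\Delta^k(\mu)}}(1-ty_j/y_i).
\]
Substituting this into the definition of $\Phi$ gives \eqref{e def formal}.
\end{proof}

\subsection{Sliding a string of beads}
Let $\kappa$ be a core and $B=B(\kappa)$. For $q\in\ZZ$, let $\delta(q)$ be the least integer $j$ with $q+jn\notin B$. Thus $q+jn\in B$ if and only if $j<\delta(q)$, and $\delta(q+n)=\delta(q)-1$.

\begin{definition}\label{d slide}
Let $s\in B$ and $c=\delta(s)\ge1$. The \emph{string} of $s$ is the set of beads
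\[
S=\{s,\ s+n,\ \dots,\ s+(c-1)n\}.
\]
The \emph{stop} of $s$ is the largest integer $r\in(s-n,s)$ with $0\le\delta(r)\le c$, or $r=s-n$ if there is no such integer. Let $b$ be the number of beads in $(r,s)$. We call $s$ \emph{movable} if $r$ is a gap, and we then let $\kappa^s$ be the partition obtained by moving $s+jn$ to $r+jn$ for $0\le j<c$.
\end{definition}

If $s$ is movable, then $\delta(r)=0$. So each $r+jn$ with $j\ge0$ is a gap, while $r-n$ is a bead outside $S$. It follows that $\kappa^s$ is a core properly contained in $\kappa$. A movable bead has a gap below it, and so lies in one of the first $\ell$ rows.

\begin{proposition}[Straightening]\label{p slide}
In the setting of Definition~\ref{d slide}, let $s$ lie in row $z\le\ell$ and $s-n$ in row $z'$. Let $m$ be the row of any bead of $S$. Then
\[
(y_z-ty_{z'})\,F(\kappa)\ \equiv_m\
\begin{cases}
t^{\,cb}\,F(\kappa^s)&\text{if $s$ is movable,}\\
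0&\text{otherwise.}
\end{cases}
\]
In the first case, $|\p(\kappa^s)|=|\p(\kappa)|-1$.
\end{proposition}

\begin{proof}
Let $A=B\setminus S$, and note that $A-n\subset A$. We keep the points of $A$ fixed and move the string, writing
\[
X_x=A\cup\{x,\ x+n,\ \dots,\ x+(c-1)n\},\qquad F_x=F(X_x).
\]
This is a configuration whenever $x>-\ell-1$ and the union is disjoint.

\smallskip
\emph{Step 1: the two ends.}
Shifting the string by $\half$ from an integer position does not change the order of the points. It can change nearness only for a moving point and a fixed point at distance exactly $n$. In $X_s=B$ the only such pair is $\{s,s-n\}$, which becomes near in $X_{s-1/2}$. If $s$ is movable, the only such pair in $X_r=B(\kappa^s)$ is $\{r,r-n\}$, which is still not near in $X_{r+1/2}$. Hence
\begin{equation}\label{e ends}
F_{s-1/2}=(y_z-ty_{z'})F(\kappa),\qquad\text{and}\qquad F_{r+1/2}=F(\kappa^s)\ \text{ if $s$ is movable.}
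\end{equation}

\emph{Step 2: passing an integer.}
Let $q$ be an integer with $\max(r,-\ell)\le q<s$. We claim that
\begin{align}
F_{q+1/2}&=F_{q-1/2}&&\text{if $q>r$ and $q$ is a gap,}\label{e free}\\
F_{q+1/2}&\equiv_m t^cF_{q-1/2}&&\text{if $q>r$ and $q$ is a bead,}\label{e cross}\\
F_{q+1/2}&\equiv_m0&&\text{if $q=r$ and $q$ is a bead.}\label{e block}
\end{align}
Between $x=q+\half$ and $x=q-\half$, a moving point can change its order or nearness only relative to fixed points congruent to $q$ modulo $n$. In case \eqref{e free} we have $\delta(q)<0$, so all these fixed points are at most $q-2n$, and nothing changes.

In the other two cases $q\in A$. By the definition of the stop, $q+cn\in A$ in case \eqref{e cross} and $q+cn\notin A$ in case \eqref{e block}; the latter includes $r=s-n$, where $r+cn\in S$. Let $a$ be the number of $j$ with $0\le j<c$ and $q+jn\in A$. These are $j=0,\dots,a-1$, and $a=c$ in case \eqref{e cross}.

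For $0\le j<a$, call $q+jn+\half$ and $q+jn$ the \emph{$j$-th couple} of $X_{q+1/2}$. These two points lie in consecutive rows $i_j,i_j+1$, with $i_j+1\le\ell$ because $q\ge-\ell$. Call their variables $u_j,v_j$.

We check that $i_j\ne m-1$. Let $p\in S$ be the bead in row $m$ of $B$. The string has moved down by less than $n$, so $X_{q+1/2}$ still has exactly $m-1$ points greater than $p$. If $i_j=m-1$, then $q+jn\le p<q+jn+\half$. This forces $p=q+jn\in A$, a contradiction.

A third point of $X_{q+1/2}$ is near just one member of the $j$-th couple only if it is $q+(j+1)n$ or $q+(j-1)n+\half$. The near pairs responsible for this are the \emph{links}
\[
\{\,q+jn,\ \ q+(j-1)n+\half\,\}\qquad\text{for }1\le j\le c\text{ with }q+jn\in A .
\]
The $j$-th link contributes the factor $L_j=v_j-tu_{j-1}$, where $v_c$ denotes the variable of $q+cn$ in case \eqref{e cross}. Let $g$ be the product of the factors of $F_{q+1/2}$ that come from neither couples nor links. Then $g$ is symmetric in each pair $u_j,v_j$. With $Q=g\prod_{j<a}(u_j-tv_j)$, we have
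\[
F_{q+1/2}=Q\,L_1\cdots L_c\ \text{ in case \eqref{e cross}},\qquad
F_{q+1/2}=Q\,L_1\cdots L_{a-1}\ \text{ in case \eqref{e block}}.
\]
So \eqref{e block} is the second congruence of Lemma~\ref{l exchange}.

For \eqref{e cross}, consider $X_{q-1/2}$. Rows $i_j,i_j+1$ now hold $q+jn$ and $q+jn-\half$, and all other points keep their rows. A fixed point not congruent to $q$ is near both or neither of these two, as it was before. So the factor $Q$ is unchanged. The remaining near pairs are now $\{q+jn-\half,\ q+(j-1)n\}$ for $0\le j<c$. Writing $u_{-1}$ for the variable of $q-n$ and $L_0=v_0-tu_{-1}$, we find
\[
F_{q-1/2}=Q\,L_0\cdots L_{c-1}.
\]
So \eqref{e cross} is the first congruence of Lemma~\ref{l exchange}.

\smallskip
\emph{Step 3: the whole slide.}
If $r\ge-\ell$, apply \eqref{e free} and \eqref{e cross} for $q=s-1,\dots,r+1$ to get $F_{s-1/2}\equiv_m t^{cb}F_{r+1/2}$. The stated congruence then follows from \eqref{e ends} and \eqref{e block}.

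If $r<-\ell$, then $r$ is a bead, so $s$ is not movable. The same steps for $q=s-1,\dots,-\ell$ reduce $F_{s-1/2}$ to a power of $t$ times $F_{-\ell-1/2}$. In $X_{-\ell-1/2}$, the point in row $\ell$ is $-\ell-\half$, and it is near the $n$ points $-\ell-1,\dots,-\ell-n$. So $y_\ell^{\,n}$ divides $F_{-\ell-1/2}$, which is therefore congruent to $0$.

Finally, suppose $s$ is movable. The polynomials $F_{q+1/2}$ and $F_{q-1/2}$ in \eqref{e free} and \eqref{e cross} have equally many linear factors. By \eqref{e ends}, $\deg F(\kappa^s)=\deg F(\kappa)+1$, and Lemma~\ref{l bead} gives $|\p(\kappa^s)|=|\p(\kappa)|-1$.
\end{proof}

\section{Slides and strong covers}\label{s covers}

\begin{lemma}\label{l between}
If $\tau\subsetneq\kappa$ are cores, then $\tau\subset\kappa^s$ for some movable bead $s$ of $\kappa$.
\end{lemma}

\begin{proof}
Put $B=B(\kappa)$ and $C=B(\tau)$, and let $\delta$ refer to $B$. For $x\in\ZZ$, let
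\[
D(x)=|B\cap(x,\infty)|-|C\cap(x,\infty)| .
\]
The containment $\tau\subset\kappa$ is equivalent to $D\ge0$. The difference $D(x-1)-D(x)$ is $1$ on $B\setminus C$, is $-1$ on $C\setminus B$, and is $0$ elsewhere. Call a pair of integers $r<s$ \emph{good} if $\delta(r)<\delta(s)$ and $D$ is positive on each set
\[
I_j=\{x\in\ZZ: r+jn\le x<s+jn\},\qquad\delta(r)\le j<\delta(s).
\]

We first find a good pair. The sets $B\setminus C$ and $C\setminus B$ are finite, nonempty, and of equal size, and the largest element of their union lies in $B\setminus C$. So we can choose $r\in C\setminus B$ and $s\in B\setminus C$ with $s-r$ positive and as small as possible. Then $\delta(r)\le0<\delta(s)$.

For $0\le j<\delta(s)$ we have $s+jn\in B\setminus C$, so $D(s+jn-1)>0$. By minimality, $(r+jn,s+jn)$ contains no element of $C\setminus B$. So $D$ weakly decreases along $I_j$ and is positive there. For $\delta(r)\le j<0$ we have $r+jn\in C\setminus B$, so $D(r+jn)>0$. Now $(r+jn,s+jn)$ contains no element of $B\setminus C$. So $D$ weakly increases along $I_j$ and is again positive there. Thus $(r,s)$ is good.

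Next, choose among all good pairs one with $s-r$ least. Translating both entries by a multiple of $n$, we may assume that $\delta(r)=0$; put $c=\delta(s)$. We have $s-r\ne n$, since $\delta(r+n)=-1$. If $s-r>n$, then $(r,s-n)$ is good: its sets $I_0,\dots,I_{c-1}$ lie in the corresponding sets for $(r,s)$, and its set $I_c$ lies in the set $I_{c-1}$ for $(r,s)$. Hence $s-r<n$. If $r<q<s$ and $0<\delta(q)\le c$, then $(r,q)$ is good. If $r<q<s$ and $\delta(q)=0$, then $(q,s)$ is good. Minimality excludes both, so $s$ is movable with stop $r$.

Replacing $\kappa$ by $\kappa^s$ lowers $D$ by one on the disjoint sets $I_0,\dots,I_{c-1}$ and leaves it unchanged elsewhere. So $D$ remains nonnegative, and $\tau\subset\kappa^s$.
\end{proof}

\begin{proposition}\label{p covers}
Let $\kappa$ be a core. The map $s\mapsto\kappa^s$ is a bijection from the movable beads of $\kappa$ to the cores $\tau$ with $\tau\Rightarrow\kappa$. In the notation of Definition~\ref{d slide}, $\kappa/\kappa^s$ has $c$ components, each with $b+1$ rows. The possible marks are the rows of the beads $s+jn$ for $0\le j<c$, and the row of $s+jn$ gives spin $cb+j$.
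\end{proposition}

\begin{proof}
Each $\kappa^s\Rightarrow\kappa$ is a strong cover by Proposition~\ref{p slide}, and $s$ is recovered as the least element of $B(\kappa)\setminus B(\kappa^s)$. Iterating Lemma~\ref{l between} shows that $|\p(\cdot)|$ strictly increases under proper containment of cores. So if $\tau\Rightarrow\kappa$, the inclusion $\tau\subset\kappa^s$ from that lemma is an equality.

By (B2), $\kappa/\kappa^s$ is a union of ribbons $R_0,\dots,R_{c-1}$, where $R_j$ has contents $r+jn+1,\dots,s+jn$. Since $s-r<n$, contents from different ribbons differ by at least $2$. The ribbons are therefore the connected components. The rows of $R_j$ are those of the beads in $(r+jn,s+jn]$. So its top row is the row of $s+jn$, and the components entirely below that row are $R_0,\dots,R_{j-1}$.

For $r<q<s$ we have $\delta(q)<0$ or $\delta(q)>c$. So for $0\le j<c$, the integer $q+jn$ is a bead if and only if $q$ is. Hence each $R_j$ has $b+1$ rows, and the spin is as stated.
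\end{proof}

\begin{example}
We recompute \cite[Example 2.11]{BMPS} in these terms. For $n=5$ and $\kappa=665443221$, the beads are $5,4,2,0,-1,-3,-5,-6,-8,-10,-11,\dots$. The bead $s=-3$ has string $\{-3,2\}$, in rows $6$ and $3$. The values of $\delta$ at $-4,-5,-6,-7$ are $-1,3,3,0$. So the stop is the gap $-7$, and $c=b=2$. We obtain $\kappa^s=663331111$, with spin $4$ for mark $6$ and spin $5$ for mark $3$.
\end{example}

\section{The dual Pieri rules}\label{s pieri}

Both rules come from the following congruence.

\begin{theorem}\label{t monk}
For every core $\kappa$ and every $m\in[\ell]$,
\[
y_m\,F(\kappa)\ \equiv_m\ \sum_{\tau\xRightarrow{m}\kappa}t^{\,\spin(\tau\xRightarrow{m}\kappa)}\,F(\tau),
\]
where the sum runs over the strong covers of outer shape $\kappa$ with mark $m$.
\end{theorem}

\begin{proof}
Let $p$ be the bead in row $m$, and let $z_j$ be the row of $p-jn$, so that $m=z_0<z_1<\cdots$. Since $y_i=0$ for $i>\ell$, we have the telescoping sum
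\[
y_m=\sum_{j\ge0,\ z_j\le\ell}t^j\,(y_{z_j}-ty_{z_{j+1}}).
\]
Multiply by $F(\kappa)$, and apply Proposition~\ref{p slide} to the $j$-th term with $s=p-jn$, whose string contains $p$. That term is congruent to $t^{cb+j}F(\kappa^s)$ if $s$ is movable, and to $0$ otherwise. By Proposition~\ref{p covers}, the surviving terms correspond to the covers with mark $m$, and $cb+j$ is the spin.
\end{proof}

\begin{example}
In Example~\ref{ex small}, with $\ell=3$, the beads of $\kappa$ are $1,-1,-2,-4,-5,\dots$, and
\[
F(\kappa)=(y_1-ty_2)(y_2-ty_3)y_3,\qquad F(11)=y_3F(\kappa),\qquad F(2)=(y_2-ty_3)y_2y_3^2 .
\]
The case $m=3$ of Theorem~\ref{t monk} is an equality. The other two cases are visible in
\begin{align*}
y_1F(\kappa)-tF(11)&=(y_1-ty_2)\cdot y_3(y_1-ty_3)(y_2-ty_3),\\
y_2F(\kappa)-tF(2)&=(y_2-ty_3)\cdot y_2y_3(y_1-ty_2-ty_3).
\end{align*}
\end{example}

\begin{proof}[Proof of Properties \eqref{e horizontal} and \eqref{e vertical}]
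We prove two stronger statements. For every core $\kappa$, with $\mu=\p(\kappa)$,
\begin{align}
\Phi\big(h_d(y_p,\dots,y_\ell)\,F(\kappa)\big)&=\sum_{\substack{T\in\SMT^k_{(d)}(\mu)\\ \text{all marks}\ \ge\, p}}t^{\spin(T)}\fs^{(k)}_{\inside(T)}&&(1\le p\le\ell),\label{e partial h}\\
\Phi\big(e_d(y_1,\dots,y_p)\,F(\kappa)\big)&=\sum_{\substack{T\in\VSMT^k_{(d)}(\mu)\\ \text{all marks}\ \le\, p}}t^{\spin(T)}\fs^{(k)}_{\inside(T)}&&(0\le p\le\ell).\label{e partial e}
\end{align}
For $d=0$, both are Lemma~\ref{l bead}. For $d\ge1$, write
\begin{align*}
h_d(y_p,\dots,y_\ell)&=\sum_{m=p}^{\ell}y_m\,h_{d-1}(y_m,\dots,y_\ell),\\
e_d(y_1,\dots,y_p)&=\sum_{m=1}^{p}y_m\,e_{d-1}(y_1,\dots,y_{m-1}).
\end{align*}
In each summand, the polynomial $G$ that multiplies $y_m$ is $m$-symmetric. By \eqref{e transfer} and Theorem~\ref{t monk},
\[
\Phi\big(G\,y_mF(\kappa)\big)=\sum_{\tau\xRightarrow{m}\kappa}t^{\,\spin(\tau\xRightarrow{m}\kappa)}\,\Phi\big(G\,F(\tau)\big).
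\]
By induction on $d$, each $\Phi(G\,F(\tau))$ is a sum over chains of $d-1$ covers ending at $\tau$. In the first case their marks weakly decrease and are at least $m$. In the second they strictly increase and are less than $m$. Appending $\tau\xRightarrow{m}\kappa$ produces each tableau on the right of \eqref{e partial h}, respectively \eqref{e partial e}, exactly once. This completes the induction.

Take $p=1$ in \eqref{e partial h} and $p=\ell$ in \eqref{e partial e}. The restrictions on the marks are then vacuous. By Lemmas~\ref{l perp} and~\ref{l bead}, the left sides are $h_d^\perp\fs^{(k)}_\mu$ and $e_d^\perp\fs^{(k)}_\mu$. This proves \eqref{e horizontal} and \eqref{e vertical}, and with them Theorem~\ref{t main}.
\end{proof}

\end{document}
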